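\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\cont}{\mathrm{cont}}

\title[Elliptic $b$-Hurwitz numbers]{Elliptic $b$-Hurwitz numbers: Positivity, roots of unity and the failure of quasimodularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The generating series of Hurwitz numbers of an elliptic curve are quasimodular forms. These numbers admit a Jack deformation with a parameter $b>-1$, which gives the classical numbers at $b=0$ and the twisted Hurwitz numbers at $b=1$. We determine when quasimodularity survives this deformation. For every $b\neq0$ and every positive number of simple branch points, the connected series is not a quasimodular form, nor a quotient of two, for any subgroup of finite index in $\mathrm{SL}_2(\Z)$ and any mixture of integral weights. The same holds for the monotone, strictly monotone and triply mixed variants, and for the normalised disconnected simple series. With arbitrary additional ramification profiles, we prove the connected statement for all but an explicitly bounded number of values of $b$. The proofs combine a scaling law for $q$-brackets at roots of unity with a positive expansion in terms of factorisations in the symmetric group.
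\end{abstract}

\maketitle

\section{Introduction}

Hurwitz numbers count branched covers of a Riemann surface with prescribed ramification. When the target is an elliptic curve, the Frobenius formula takes a particularly simple shape. The weighted number of covers of degree $d$ with $r$ simple branch points is the sum, over all partitions of $d$, of the $r$-th power of the total content. Collecting the connected counts into a series in the degree produces a quasimodular form.

Passing from Schur functions to Jack functions deforms Hurwitz theory by a parameter $b$, which measures non-orientability \cite{CD}. Over an elliptic curve, this amounts to replacing the content $j-i$ of a box by $(1+b)(j-1)-(i-1)$. In this work, we answer the question for which values of $b$, and for which numbers of branch points, the deformed series are still quasimodular.

\subsection{Previous results}

\subsubsection*{Quasimodularity}
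For simple ramification, quasimodularity is due to Dijkgraaf \cite{Dij} and Kaneko--Zagier \cite{KZ}. Bloch and Okounkov \cite{BO} proved it for the $q$-bracket of any shifted symmetric function, and Eskin and Okounkov \cite{EO} deduced the case of arbitrary ramification. Hahn, van Ittersum and Leid \cite{HIL} treated triply mixed Hurwitz numbers, which include the monotone and strictly monotone ones.

\subsubsection*{The Jack deformation}
Chapuy and Do{\l}\k{e}ga \cite{CD} introduced $b$-Hurwitz numbers of the sphere. For an elliptic target, Hahn and Markwig \cite{HM} defined twisted Hurwitz numbers and expressed them through tropical covers and Feynman integrals. Lemoine \cite{Lem} constructed the elliptic $b$-Hurwitz theory and showed that $b=1$ recovers the twisted theory. He also computed the series with one branch point, which is $b\sum_n\binom n2q^n/(1-q^n)$ and so involves an Eisenstein series of odd weight. To our knowledge, quasimodularity had not been decided for a general number of branch points, even for $b=1$.

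\subsubsection*{Hilbert schemes}
A similar picture appears for tautological integrals on Hilbert schemes of points on a surface, where the canonical class plays the role of $b$. Okounkov \cite{Oko} predicted that multiple $q$-zeta values occur in general. Quasimodularity for numerically trivial canonical class was conjectured by Qin and proved in \cite{ACCX,HMM}. An expression in multiple $q$-zeta values or Feynman integrals does not by itself decide whether a series is quasimodular, since the non-modular terms may cancel.

\subsection{Results of this paper}
Let $\K$ be the field of all quotients of quasimodular forms of mixed integral weight for subgroups of finite index in $\mathrm{SL}_2(\Z)$.

\subsubsection*{Connected numbers}
Our main result is Theorem~\ref{thm:main}. For $b>-1$ and any positive number of simple, monotone and strictly monotone branch points, the connected series lies in $\K$ if and only if $b=0$. Moreover, for $b\ne0$ the simple series are linearly independent modulo $\K$ (Corollary~\ref{cor:indep}).

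\subsubsection*{Disconnected numbers}
Theorem~\ref{thm:disc} gives the same equivalence for the normalised disconnected simple series. Here $b$ may be any complex number.

\subsubsection*{Arbitrary ramification}
For arbitrary profiles of total ramification $r\geq1$, the connected series lies in $\K$ for at most $r$ complex values of $b$ (Theorem~\ref{thm:profiles}). In this generality we do not decide whether $b=0$ is the only such value with $b>-1$.

\subsubsection*{Structure of the paper}
Section~\ref{sec:pre} contains the definitions. In Section~\ref{sec:roots}, we show that the behaviour of a $q$-bracket at roots of unity separates its two leading orders by weight, and that odd weights cannot contribute for an element of $\K$. In Section~\ref{sec:pos}, we prove the lower bound which prevents the odd contribution from cancelling. The theorems are derived in Section~\ref{sec:main}, and Appendix~\ref{sec:ex} lists examples.

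\section{Preliminaries}\label{sec:pre}

Throughout, $\alpha=1+b$, $q=e^{2\pi i\tau}$ and $D=q\frac{d}{dq}$. We put $g_w=\sum_{j,n\ge1}j^{w-1}q^{jn}$.

\subsection{Quasimodular forms}
Let $\Gamma\subset\mathrm{SL}_2(\Z)$ have finite index. We need only the following part of the definition of a quasimodular form $G$ of weight $w\in\Z$ for $\Gamma$ \cite{KZ}. There are finitely many holomorphic functions $G_0=G,G_1,\dots$ on the upper half-plane, each a power series in $q^{1/h}$ for some integer $h\geq1$, such that
\begin{equation}\label{eq:qm}
G(\gamma\tau)=\sum_jc^j(c\tau+d)^{w-j}G_j(\tau)\qquad\text{for }\gamma=\begin{pmatrix}*&*\\c&d\end{pmatrix}\in\Gamma .
\end{equation}
A quasimodular form of \emph{mixed weight} is a finite sum of such forms. Since the intersection of two subgroups of finite index has finite index, the quotients of all these forms make up a field $\K$.

\subsection{Brackets}
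For a function $f$ on partitions that grows at most polynomially in $|\lambda|$, the \emph{$q$-bracket} is
\[
\br f=\prod_{n\ge1}(1-q^n)\sum_\lambda f(\lambda)q^{|\lambda|}.
\]
The \emph{connected bracket} $\br{f_1|\cdots|f_s}$ is the joint cumulant, that is, the coefficient of $z_1\cdots z_s$ in the formal series $\log\br{\exp\sum z_if_i}$. It is multilinear, and it is holomorphic for $|q|<1$. Inserting the function $|\lambda|$ as an additional argument has the effect of applying $D$.

We draw a partition $\lambda$ as the union $Y_\lambda$ of the squares $[j-1,j]\times[i-1,i]$ with $1\le j\le\lambda_i$. The \emph{content} of such a square is $\alpha(j-1)-(i-1)$, and $\cont_\lambda$ is the multiset of all contents. Define
\[
C_j(\lambda)=\sum_{c\in\cont_\lambda}c^j,\qquad
P_j(\lambda)=\iint_{Y_\lambda}(\alpha x-y)^j\,dx\,dy,\qquad
M_{a,e}(\lambda)=\iint_{Y_\lambda}x^ay^e\,dx\,dy .
\]
Thus $P_0=|\lambda|$, and $P_j$ is a linear combination of the $M_{a,e}$ with $a+e=j$. The integral of $\exp(z(\alpha x-y))$ over a square of content $c$ is $\exp(zc)$ times a power series $1+bz/2+\cdots$ which does not depend on the square. Hence
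\begin{equation}\label{eq:CP}
C_1=P_1-\tfrac b2P_0,\qquad C_j\in P_j+\operatorname{span}(P_0,\dots,P_{j-1}).
\end{equation}

\subsection{Jack functions}
Let $J_\lambda$ be the Jack function of parameter $\alpha$, written in the power sums $p_1,p_2,\dots$ and normalised so that $p_1^{|\lambda|}$ has coefficient $1$. For a partition $\mu$ without parts equal to $1$, let $\theta_\mu(\lambda)$ be the coefficient of $p_\mu p_1^{|\lambda|-|\mu|}$ in $J_\lambda$. It is zero if $|\mu|>|\lambda|$. We use the following facts.

\begin{enumerate}
\item[(J1)] For $\alpha>0$, the $J_\lambda$ with $\lambda\vdash d$ form a basis of the symmetric functions of degree $d$. They are eigenvectors, with eigenvalues $C_1(\lambda)$, of
\[
\mathcal D_\alpha=\frac\alpha2\sum_{i,j}ij\,p_{i+j}\frac{\partial^2}{\partial p_i\partial p_j}
+\frac12\sum_{i,j}(i+j)p_ip_j\frac{\partial}{\partial p_{i+j}}
+\frac b2\sum_ii(i-1)p_i\frac{\partial}{\partial p_i}.
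\]
See \cite{Sta}, or \cite[Section 2.2]{Lem} for this normalisation.
\item[(J2)] The coefficient $\theta_\mu(\lambda)$ is a polynomial in $\alpha$ \cite{KS}. Its degree is at most $|\mu|-\ell(\mu)$, by the duality $\theta^{(\alpha)}_\mu(\lambda)=(-\alpha)^{|\mu|-\ell(\mu)}\theta^{(1/\alpha)}_\mu(\lambda')$ \cite[Section VI.10]{Mac}.
\item[(J3)] At $\alpha=0$ one has $J_\lambda=\prod_j\lambda'_j!\,e_{\lambda'_j}$ \cite{Sta}.
\end{enumerate}
Here $\lambda'$ is the transposed partition. We write $e_j$ and $h_j$ for the elementary and the complete symmetric functions.

\subsection{Elliptic $b$-Hurwitz numbers}

\begin{definition}\label{def:H}
Let $k,l,m\geq0$, and let $\mu=(\mu^1,\mu^2,\dots)$ be a finite tuple of partitions without parts equal to $1$. The \emph{triply mixed elliptic $b$-Hurwitz numbers} are
\[
H^{d;\bullet}_{k,l,m}(\mu)=\sum_{\lambda\vdash d}C_1(\lambda)^k\,h_l(\cont_\lambda)\,e_m(\cont_\lambda)\prod_i\theta_{\mu^i}(\lambda).
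\]
With $t_\mu=\prod_{i,j}t_{i,\mu^i_j}$, the \emph{connected series} $F^\mu_{k,l,m}$ are defined by
\[
\sum_{\mu,k,l,m} F^\mu_{k,l,m}\,t_\mu\frac{u^k}{k!}v^lz^m
=\log\sum_{d\geq0}\ \sum_{\mu,k,l,m}H^{d;\bullet}_{k,l,m}(\mu)\,t_\mu\frac{u^k}{k!}v^lz^mq^d .
\]
The \emph{total ramification} is $r=k+l+m+\sum_i(|\mu^i|-\ell(\mu^i))$. We omit $\mu$ when it is empty, and we abbreviate $F_r=F_{r,0,0}$.
\end{definition}

\begin{remark}
The numbers $H^{d;\bullet}_{r,0,0}$ are those of \cite[Definition 3.1]{Lem}. At $b=0$, Definition~\ref{def:H} is the character formula for the triply mixed Hurwitz numbers of an elliptic curve, and the connected series with $r\ge1$ are quasimodular forms of mixed weight for $\mathrm{SL}_2(\Z)$ \cite[Section 4]{HIL}. They vanish for odd $r$.
\end{remark}

For empty $\mu$ and $r\geq1$, the series $F_{k,l,m}$ is the coefficient of $u^kv^lz^m/k!$ in
\[
\log\Big\langle\exp\Big(uC_1+\sum_{j\geq1}\frac{v^j-(-z)^j}{j}\,C_j\Big)\Big\rangle .
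\]
Therefore there are rational numbers $a_\nu$ such that
\begin{equation}\label{eq:Fcum}
F_{k,l,m}=\sum_{\nu\vdash r}a_\nu\br{C_{\nu_1}|\cdots|C_{\nu_{\ell(\nu)}}},\qquad a_{(1^r)}=\frac1{l!\,m!}.
\end{equation}
In particular, $F_r=\br{C_1|\cdots|C_1}$ with $r$ arguments.

\section{Brackets at roots of unity}\label{sec:roots}

Radial asymptotics at roots of unity are a classical test for modularity, see for example \cite{Zag}. In this section, we develop a version of this test which needs neither a complete asymptotic expansion nor the values of its coefficients. All estimates are for $t\downarrow0$ with the root of unity fixed. The letter $L$ denotes a power of $\log(1/t)$, which may change from line to line.

\subsection{A parity condition}

\begin{lemma}\label{lem:parity}
Let $F$ be holomorphic for $|q|<1$ and let $n\geq1$. Let $\varphi_w$ be finitely many functions on $(0,\infty)$, indexed by integers $w$, each bounded by a power of $1/t$ as $t\downarrow0$. Suppose that for every integer $N\geq1$ and both signs,
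\begin{equation}\label{eq:hyp}
F(e^{\pm2\pi i/N-t})=\sum_wN^w\varphi_w(N^2t)+o(t^{-n}).
\end{equation}
If $F\in\K$, then $\varphi_w(t)=o(t^{-n})$ for every odd $w$.
\end{lemma}

\begin{proof}
Write $FG=\widetilde G$, where $G\neq0$ and $\widetilde G$ are quasimodular forms of mixed weight for $\Gamma$. Choose $N_0\geq1$ such that $\gamma=\left(\begin{smallmatrix}1&0\\N&1\end{smallmatrix}\right)$ lies in $\Gamma$ for all $N\in N_0\Z$. For such an $N\neq0$, of either sign, put $\tau=-1/N+2\pi i/(N^2t)$. Then
\[
N\tau+1=\frac{2\pi i}{Nt},\qquad e^{2\pi i\gamma\tau}=e^{2\pi i/N-t}.
\]
By \eqref{eq:qm},
\[
G(\gamma\tau)=\sum_{j\geq0}B_j(N,t)e^{2\pi ij\tau/h},\qquad
\widetilde G(\gamma\tau)=\sum_{j\geq0}\widetilde B_j(N,t)e^{2\pi ij\tau/h},
\]
where $B_j$ and $\widetilde B_j$ are Laurent polynomials whose exponents are bounded independently of $j$. Let $j$ be the least index for which one of $B_j,\widetilde B_j$ is nonzero. By \eqref{eq:hyp}, $F$ grows at most polynomially in $1/t$. So for each $N$ the difference
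\[
F(e^{2\pi i/N-t})B_j(N,t)-\widetilde B_j(N,t)
\]
is exponentially small. If $B_j$ were zero, then $\widetilde B_j$ would be zero too. Hence $B_j\neq0$, and we can expand $\widetilde B_j/B_j$ as a Laurent series in $t$ over $\C(N)$. This gives finitely many rational functions $A_s$ such that
\[
F(e^{2\pi i/N-t})=\sum_{s\ge0}A_s(N)t^{-s}+o(1)
\]
for all but finitely many $N\in N_0\Z$.

We average this over $N$ and $-N$, compare with \eqref{eq:hyp}, and replace $t$ by $t/N^2$. For infinitely many $N>0$ we obtain
\[
\sum_wN^w\varphi_w(t)=\sum_s\frac{A_s(N)+A_s(-N)}2\,N^{2s}t^{-s}
\]
in the vector space of functions of $t$ modulo $o(t^{-n})$. Apply any linear functional on this space. The left side becomes a Laurent polynomial in $N$ and the right side an even rational function of $N$. They agree at infinitely many points, so the functional vanishes on $\varphi_w$ for every odd $w$.
\end{proof}

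\subsection{A scaling law}

\begin{proposition}\label{prop:scale}
Let $T=\br{M_{a_1,e_1}|\cdots|M_{a_s,e_s}}$, and put
\[
\omega=\sum_{i=1}^s(a_i+e_i+1),\qquad w=\omega+s .
\]
For every primitive $N$-th root of unity $\zeta$, we have
\begin{align}
T(\zeta e^{-t})&=O(t^{-\omega-1}L),\label{eq:size}\\
T(\zeta e^{-t})&=N^w\,T(e^{-N^2t})+O(t^{-\omega+1}L).\label{eq:scale}
\end{align}
\end{proposition}

We call $w$ the \emph{weight} of $T$. By multilinearity, the proposition also applies to $\br{P_{j_1}|\cdots|P_{j_s}}$, with $\omega=\sum(j_i+1)$. It will be essential that \eqref{eq:scale} saves two powers of $t$ over \eqref{eq:size}.

\begin{proof}
\emph{Step 1: expansion in multiplicities.}
Let $X_n(\lambda)$ be the number of parts of $\lambda$ equal to $n$. The height of $Y_\lambda$ over a non-integral point $x>0$ is $\sum_{n>x}X_n$, so
\[
M_{a,e}=\frac1{(a+1)(e+1)}\sum_{n_0,\dots,n_e\geq1}\min(n_0,\dots,n_e)^{a+1}X_{n_0}\cdots X_{n_e}.
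\]
Under the $q$-bracket, the $X_n$ are independent geometric variables of parameter $q^n$, as in \cite{Fri}. The $j$-th cumulant of $X_n$ is $f_j(q^n)$, where $f_j(y)=\sum_{c\geq1}c^{j-1}y^c$. This is a rational function whose only pole is $y=1$.

Take disjoint sets $\Lambda_i$ of size $e_i+1$, whose elements we call \emph{legs}. Given a set partition $\pi$ of all legs, call two blocks adjacent if they meet a common $\Lambda_i$. Call $\pi$ connected if the resulting graph on its blocks is connected. The formula for cumulants of products \cite{LS} expresses a joint cumulant as the sum, over connected $\pi$, of the product of the cumulants of the blocks. By independence, all indices within a block must coincide. Hence, up to a constant factor,
\begin{equation}\label{eq:expand}
T(q)=\sum_{\pi\text{ connected}}\ \sum_{(n_B)\in\Z_{>0}^\pi}\ \prod_{i=1}^s\underline n_i^{\,a_i+1}\prod_{B\in\pi}f_{|B|}(q^{n_B}),
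\end{equation}
where $\underline n_i$ is the minimum of the $n_B$ over the blocks meeting $\Lambda_i$. The sums converge absolutely for $|q|<1$.

\emph{Step 2: a majorant.}
Fix a connected $\pi$. For real numbers $n_B\geq1$ put
\[
\Phi(n)=\prod_i\underline n_i^{\,a_i+1}\prod_B(tn_B)^{-|B|}e^{-tn_B/2}.
\]
We claim that for any choice of a block $R\in\pi$,
\begin{equation}\label{eq:major}
\Phi(n)=O\Big(t^{-\omega}e^{-tn_R/4}\prod_{B\neq R}\frac{e^{-tn_B/4}}{n_B}\Big),
\end{equation}
uniformly in $n$. Write $n_\ell=n_B$ for a leg $\ell\in B$. In each $\Lambda_i$ select a leg $\ell_i$ whose block is as close as possible to $R$. Since $\underline n_i\leq n_{\ell_i}$,
\[
\underline n_i^{\,a_i+1}\prod_{\ell\in\Lambda_i}\frac1{tn_\ell}
\leq t^{-(a_i+e_i+1)}(t\underline n_i)^{a_i}\prod_{\ell\in\Lambda_i\setminus\{\ell_i\}}\frac1{n_\ell}.
\]
Every block $B\neq R$ is adjacent to a block closer to $R$, and therefore contains a leg that was not selected. We keep one factor $1/n_B$ for each such block and bound the other factors $1/n_\ell$ by $1$. The powers of $t\underline n_i$ are absorbed by half of the exponential decay. This proves \eqref{eq:major}.

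For $x>0$ we have $f_j(\zeta^ne^{-x})=O(x^{-j}e^{-x/2})$. So the summand of \eqref{eq:expand} at $q=\zeta e^{-t}$ is $O(\Phi(n))$, and summing \eqref{eq:major} gives \eqref{eq:size}.

\emph{Step 3: the main term.}
The definition of $f_j$ gives $\sum_{n\bmod N}f_j(\zeta^ny)=N^jf_j(y^N)$. Write
\begin{equation}\label{eq:split}
f_j(\zeta^ne^{-x})=\mathbf 1_{N\mid n}\,N^jf_j(e^{-Nx})+\rho_{j,n}(x).
\end{equation}
Then $\rho_{j,n}$ depends only on $n$ modulo $N$, and $\sum_{n\bmod N}\rho_{j,n}=0$. If $N\nmid n$, it is smooth on $[0,\infty)$, and it and each of its derivatives are $O(e^{-x})$. The vanishing of the sum gives the same properties for $N\mid n$. Consequently
\begin{equation}\label{eq:fourier}
\rho_{j,n}(x)=\sum_{\xi^N=1,\ \xi\neq1}\xi^n\psi_{j,\xi}(x),
\end{equation}
where the $\psi_{j,\xi}$ have these properties as well. Both terms on the right of \eqref{eq:split} are $O(x^{-j}e^{-x/2})$.

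Insert \eqref{eq:split}, with $x=tn_B$, at every block of \eqref{eq:expand}. If the first term is taken at every block, then all $n_B$ are multiples of $N$. Dividing them by $N$ produces the factor $N^{\sum(a_i+1)+\sum|B|}=N^w$. These terms therefore add up to exactly $N^wT(e^{-N^2t})$.

\emph{Step 4: the oscillating terms.}
In each remaining term, the second summand of \eqref{eq:split} is taken at some block $R$. Fix the $n_B$ with $B\ne R$. By \eqref{eq:fourier}, the sum over $n_R$ reduces to sums
\[
S=\sum_{n\geq1}\xi^ng(n)\psi(tn),\qquad g(x)=\prod_{i:\,\Lambda_i\cap R\neq\emptyset}\min(x,y_i)^{a_i+1}.
\]
Here $\xi\ne1$, and $y_i\in[1,\infty]$ is the minimum of the $n_B$ over the other blocks meeting $\Lambda_i$. We claim that, uniformly in the $y_i$,
\begin{equation}\label{eq:osc}
S=O\big(Q\log(1/t)\big),\qquad\text{where }Q=\sup_{x\geq1}\frac{g(x)e^{-tx/2}}x .
\end{equation}

Extend $\phi(x)=g(x)\psi(tx)$ by zero to $x<0$. As $g(0)=0$, this function is continuous and piecewise smooth. We have
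\[
(\xi-2+\xi^{-1})S=\sum_{n\in\Z}\xi^n\big(\phi(n+1)-2\phi(n)+\phi(n-1)\big).
\]
The second difference equals $\int\max(0,1-|x-n|)\,d\phi'(x)$. Hence the right side is bounded by the total variation of $\phi'$.

On $[0,1]$ the function $g$ is a fixed positive power of $x$. This interval, together with the jump at $0$, contributes $O(1)$, which is $O(Q)$ since $g(1)=1$. On $[1,\infty)$ the function $g$ is piecewise a monomial of bounded degree. Thus each of the at most $s$ further jumps of $\phi'$ is $O(Q)$, and between the jumps
\[
\phi''(x)=O\big(Q\,(x^{-1}+t+t^2x)\,e^{-tx/2}\big).
\]
Integrating over $[1,\infty)$ proves \eqref{eq:osc}.

Finally, multiply $Q$ by the factors of the term that do not involve $n_R$. By \eqref{eq:major} and $|R|\geq1$, the result is
\[
O\Big(\sup_{n_R\geq1}\Phi(n)\frac{(tn_R)^{|R|}}{n_R}\Big)=O\Big(t^{1-\omega}\prod_{B\neq R}\frac{e^{-tn_B/4}}{n_B}\Big).
\]
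Summing over the $n_B$ gives $O(t^{1-\omega}L)$, which proves \eqref{eq:scale}.
\end{proof}

\section{A positive expansion}\label{sec:pos}

Let $U_r=\br{P_1|\cdots|P_1}$, with $r\geq1$ arguments. For odd $r$ this series vanishes at $b=0$. We show that for $b\ne0$ no cancellation takes place. To do so, we write a trace on the torus in terms of factorisations on a cylinder whose ends are glued by a permutation. At $b=0$ this description is used in \cite{BBBM,HIL}. The trace interpretation for general $b$ is due to Lemoine \cite{Lem}.

\begin{proposition}\label{prop:pos}
Let $b>-1$, $b\neq0$ and $r\geq1$. The coefficients of $q^d$ in $U_r$, for $d\geq 1$, all have the same sign, and
\[
\big|[q^d]U_r\big|\geq\Big(\frac{|b|\,d^2}2\Big)^r .
\]
In particular, there is $c>0$ such that for all small $t$,
\begin{equation}\label{eq:lower}
|U_r(e^{-t})|\geq c\,t^{-2r-1},\qquad|(DU_r)(e^{-t})|\geq c\,t^{-2r-2}.
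\end{equation}
\end{proposition}

\begin{proof}
Transposition gives $P_1^{(\alpha)}(\lambda)=-\alpha P_1^{(1/\alpha)}(\lambda')$, and so $U_r^{(\alpha)}=(-\alpha)^rU_r^{(1/\alpha)}$. Since $\alpha|\alpha^{-1}-1|=|b|$, we may assume $b>0$.

A \emph{move} from $\sigma\in S_d$ is one of the following:
\begin{enumerate}
\item left multiplication by a transposition that cuts a cycle of $\sigma$, with weight $1$;
\item left multiplication by a transposition that joins two cycles of $\sigma$, with weight $\alpha$;
\item the choice of an ordered pair of points, possibly equal, in one cycle of $\sigma$, with weight $b/2$. This move leaves $\sigma$ unchanged.
\end{enumerate}
The weighted sum of all moves defines an operator $\mathcal M$ on $\C[S_d]$ which commutes with conjugation. Sending a permutation of cycle type $\nu$ to $p_\nu$ identifies the coinvariants for conjugation with the symmetric functions of degree $d$. On this space $\mathcal M$ induces $\mathcal D_\alpha+bd/2$. By (J1) and \eqref{eq:CP}, its eigenvalues there are the numbers $P_1(\lambda)$ with $\lambda\vdash d$.

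The trace of $\mathcal M^r$ on the coinvariants is the average over $\gamma\in S_d$ of the trace on $\C[S_d]$ of $\mathcal M^r$ followed by conjugation by $\gamma$. Thus $\sum_{\lambda\vdash d}P_1(\lambda)^r$ is $1/d!$ times the total weight of the following data: permutations $\sigma,\gamma\in S_d$, and a sequence of $r$ moves leading from $\sigma$ to $\gamma^{-1}\sigma\gamma$.

Such a datum decomposes along the orbits of the group generated by $\sigma$, $\gamma$ and the transpositions used. Each move belongs to one orbit, and the weight is multiplicative. We apply the exponential formula, with both the $d$ points and the $r$ moves labelled. It shows that $[q^d]U_r$ is $1/d!$ times the total weight of the data with a single orbit.

All weights are positive. Keep only the data in which $\sigma$ is a $d$-cycle, $\gamma$ is a power of $\sigma$, and every move is of type (3). There are $d!$ such pairs $(\sigma,\gamma)$, and each contributes $(bd^2/2)^r$. This proves the bound on the coefficients. Summing over $d$ gives \eqref{eq:lower}.
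\end{proof}

\section{Failure of quasimodularity}\label{sec:main}

\subsection{Connected numbers}

\begin{theorem}\label{thm:main}
Let $b>-1$ and $k+l+m\geq1$. Then $F_{k,l,m}\in\K$ if and only if $b=0$.
\end{theorem}

The case $b=0$ is contained in \cite{HIL}. By \eqref{eq:Fcum}, the converse is a special case of the following statement.

\begin{proposition}\label{prop:general}
Let $b>-1$, $b\neq0$ and $r\geq1$. Let
\[
F=\sum_{1\leq|\nu|\leq r}a_\nu\br{C_{\nu_1}|\cdots|C_{\nu_{\ell(\nu)}}},
\]
where the $a_\nu$ are complex numbers and $a_{(1^r)}\neq0$. Then $F\notin\K$.
\end{proposition}

\begin{proof}
We may assume $a_{(1^r)}=1$. By \eqref{eq:CP}, the term indexed by $\nu$ expands into brackets $\br{P_{j_1}|\cdots|P_{j_s}}$ with $s=\ell(\nu)$ and $j_i\leq\nu_i$. These have $\omega=s+\sum j_i\leq2r$. The only contributions with $\omega\geq2r-1$ are:
\begin{itemize}
\item $U_r$, with $\omega=2r$ and weight $3r$;
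\item $V=-\frac{rb}2\br{P_0|P_1|\cdots|P_1}$ with $r$ arguments, with $\omega=2r-1$ and weight $3r-1$;
\item a multiple $W$ of $\br{P_2|P_1|\cdots|P_1}$ with $r-1$ arguments, with $\omega=2r-1$ and weight $3r-2$. For $r=1$ we put $W=0$.
\end{itemize}
We apply \eqref{eq:scale} to these terms and \eqref{eq:size} to all others. Every error is $O(t^{1-2r}L)$. Hence, for each primitive $N$-th root of unity $\zeta$,
\[
F(\zeta e^{-t})=\big(N^{3r}U_r+N^{3r-1}V+N^{3r-2}W\big)(e^{-N^2t})+o(t^{-2r}).
\]

Suppose that $F\in\K$. If $r$ is odd, Lemma~\ref{lem:parity} gives $U_r(e^{-t})=o(t^{-2r})$, which contradicts \eqref{eq:lower}. If $r$ is even, it gives $V(e^{-t})=o(t^{-2r})$. But $V=-\frac{rb}2DU_{r-1}$, so \eqref{eq:lower} bounds $|V(e^{-t})|$ from below by a positive multiple of $t^{-2r}$. This is again a contradiction.
\end{proof}

Proposition~\ref{prop:general} applies to every nontrivial linear combination of the series $F_r$, with $r$ the largest index that occurs. We obtain the following corollary, which covers the twisted theory $b=1$.

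\begin{corollary}\label{cor:indep}
For $b>-1$ and $b\neq0$, the series $F_1,F_2,F_3,\dots$ are linearly independent over $\C$ modulo $\K$.
\end{corollary}

\subsection{Disconnected numbers}

\begin{theorem}\label{thm:disc}
Let $b\in\C$ and $r\geq1$. The series
\[
\br{C_1^r}=\prod_{n\geq1}(1-q^n)\sum_{d\geq0}H^{d;\bullet}_{r,0,0}\,q^d
\]
lies in $\K$ if and only if $b=0$.
\end{theorem}

\begin{proof}
For $b=0$ the series is quasimodular by \cite{Dij,KZ}. Let $b\neq0$. The moment $\br{C_1^r}$ is the sum of the products $\prod_BF_{|B|}$ over all set partitions of $\{1,\dots,r\}$. By \eqref{eq:size}, a set partition with $s$ blocks contributes $O(t^{-2r-s}L)$ at $q=\zeta e^{-t}$. At this point we therefore have
\[
\br{C_1^r}=F_1^r+\binom r2F_1^{r-2}F_2+O(t^{2-3r}L),
\]
where the second term is absent for $r=1$.

By transposition, $\br{M_{0,1}}=\br{M_{1,0}}=\frac12g_3$. Thus $F_1=U_1+V_1$, with $U_1=\frac b2g_3$ and $V_1=-\frac b2g_2$. Proposition~\ref{prop:scale} gives
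\begin{align*}
F_1(\zeta e^{-t})&=(N^3U_1+N^2V_1)(e^{-N^2t})+O(t^{-1}L),\\
F_2(\zeta e^{-t})&=N^6U_2(e^{-N^2t})+O(t^{-4}L).
\end{align*}
It follows that $\br{C_1^r}$ satisfies \eqref{eq:hyp} with $n=3r-1$ and
\[
\varphi_{3r}(t)=\Big(U_1^r+\binom r2U_1^{r-2}U_2\Big)(e^{-t}),\qquad
\varphi_{3r-1}(t)=r\,(U_1^{r-1}V_1)(e^{-t}).
\]
We have $g_3(e^{-t})\asymp t^{-3}$, $g_2(e^{-t})\asymp t^{-2}$ and $U_2(e^{-t})=O(t^{-5}L)$. Hence $|\varphi_{3r}|\asymp t^{-3r}$ and $|\varphi_{3r-1}|\asymp t^{1-3r}$. Neither function is $o(t^{-n})$, and one of the two indices is odd. The claim follows from Lemma~\ref{lem:parity}.
\end{proof}

\subsection{Arbitrary ramification}
For general profiles we have no analogue of Proposition~\ref{prop:pos}. We use the degeneration $\alpha=0$ instead.

\begin{theorem}\label{thm:profiles}
Fix $\mu,k,l,m$ with total ramification $r\geq1$. Then $F^\mu_{k,l,m}\in\K$ for at most $r$ values of $b\in\C$.
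\end{theorem}

\begin{proof}
By (J2), the series $F=F^\mu_{k,l,m}$ is a polynomial in $\alpha$ of degree at most $r$, whose coefficients are holomorphic for $|q|<1$. Consider it modulo the vector space of those holomorphic functions which lie in $\K$. A nonzero vector-valued polynomial of degree at most $r$ has at most $r$ roots. So it suffices to show that $F\notin\K$ at $\alpha=0$.

At $\alpha=0$, a column of height $j$ has the contents $0,-1,\dots,1-j$. Together with (J3), this shows that the contribution of $\lambda$ to the generating series in Definition~\ref{def:H} is a product over its columns. A column of height $j$ contributes $q^jZ_j$, where
\[
Z_j=\prod_{a=0}^{j-1}\frac{e^{-au}(1-az)}{1+av}\cdot
\prod_i\Big(\sum_{\sigma\in S_j}\operatorname{sgn}(\sigma)\prod_{c\geq2}t_{i,c}^{\#\{c\text{-cycles of }\sigma\}}\Big).
\]
The logarithm of the generating series is therefore
\[
-\sum_{j\geq1}\log(1-q^jZ_j)=\sum_{j,n\geq1}q^{jn}\sum_{s\geq0}\frac{n^{s-1}}{s!}(\log Z_j)^s .
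\]

Assign the \emph{size} $c$ to the variable $t_{i,c}$ and the size $2$ to each of $u,v,z$, and extend this additively to monomials. The coefficient in $Z_j$ of a nonconstant monomial is a polynomial in $j$ which vanishes at $j=0$, and its degree is at most the size of the monomial. The same then holds for $\log Z_j$. The coefficient of a single variable of size $c$ is $\pm j(j-1)\cdots(j-c+1)/c$.

Let $A_0$ be the size of $t_\mu u^kv^lz^m$, and let $s_0$ be its ordinary degree. It follows that $F$ is a linear combination of the series
\[
E_{A,s}=\sum_{j,n\geq1}j^An^{s-1}q^{jn},\qquad1\leq s\leq s_0,\quad s\leq A\leq A_0 .
\]
The terms with $s=s_0$ come from a nonzero multiple of a product of falling factorials in $j$, each of length at least $2$. Hence both $E_{A_0,s_0}$ and $E_{A_0-1,s_0}$ have nonzero coefficients.

By \eqref{eq:expand}, $E_{A,s}$ is a multiple of $\br{M_{a_1,0}|\cdots|M_{a_s,0}}$ whenever $\sum(a_i+1)=A$. It thus has $\omega=A$ and weight $A+s$. By \eqref{eq:scale}, $F$ satisfies \eqref{eq:hyp} with error $o(t^{-A_0})$, where $\varphi_w$ collects the terms of weight $w$. Moreover, $E_{A,s}(e^{-t})$ is $O(t^{-A-1}L)$, and the terms with $n=1$ bound it from below by a positive multiple of $t^{-A-1}$.

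The part of weight $A_0+s_0$ is a nonzero multiple of $E_{A_0,s_0}$. The part of weight $A_0+s_0-1$ is a nonzero multiple of $E_{A_0-1,s_0}$ plus a multiple of $E_{A_0,s_0-1}$, and the latter dominates if it is present. So neither part is $o(t^{-A_0})$. One of the two weights is odd, and Lemma~\ref{lem:parity} gives $F\notin\K$.
\end{proof}

\appendix
\section{Examples}\label{sec:ex}

We have $P_1=\alpha M_{1,0}-M_{0,1}$, and transposition exchanges $M_{1,0}$ and $M_{0,1}$. This gives $U_2=\alpha F_2|_{b=0}+\frac{b^2}4Dg_4$. Hence
\begin{align*}
F_1&=\frac b2(g_3-g_2)=b\,(q^2+3q^3+7q^4+\cdots),\\
F_2&=\alpha\,F_2\big|_{b=0}+\frac{b^2}4D(g_4-2g_3+g_2)\\
&=(2\alpha+b^2)q^2+(16\alpha+9b^2)q^3+(60\alpha+38b^2)q^4+\cdots .
\end{align*}
The leading part $U_2$ of $F_2$ is quasimodular for every $b$. The obstruction is the term $V=-\frac{b^2}2Dg_3$, which is smaller by one power of $t$. This is why the second order in Proposition~\ref{prop:scale} is needed.

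\end{document}
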